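\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\om}{\omega}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Short proofs for self-embeddings of computable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binns, Kjos-Hanssen, Lerman, Schmerl and Solomon sorted the infinite computable trees into three
types and proved that $0'$, $0'$ and $0''$, respectively, are the optimal oracles for finding a
nontrivial self-embedding. We give a short proof of their theorem, including its lower bounds up
to isomorphism. The tree that codes $0''$ is defined by a single formula, and their infinite
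injury argument is replaced by the Limit Lemma and the pigeonhole principle. One of our trees also
yields their results on chains and antichains.
\end{abstract}

\section{Introduction}
\label{intro}

This article concerns the difficulty of embedding a computable tree into a proper part of itself.
We work in the setting of Binns, Kjos-Hanssen, Lerman, Schmerl and Solomon \cite{bin:08}, whose
main theorem we reprove.

\begin{defn}
By a \textbf{tree} we mean a countable partial order $(T,\preceq)$ that has a least node, the
\textbf{root} $\lambda$, and in which the nodes strictly below any node $x$ form a finite chain.
The size of this chain is the \textbf{height} $\hgt(x)$. The \textbf{successors} of $x$ are the
nodes immediately above it. An \textbf{embedding} is a map $f$ between trees satisfying
$x\preceq y\Leftrightarrow f(x)\preceq f(y)$. A self-embedding is \textbf{nontrivial} if it is
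not surjective.
\end{defn}

Write $T(x)=\{y\mid y\succeq x\}$, and call the node $x$ \textbf{infinite} if $T(x)$ is infinite.
Embeddings never lower heights, and they send infinite nodes to infinite nodes. A tree is
\textbf{binary branching} if no node has more than two successors.

A tree is \textbf{computable} if its domain, a subset of $\om$, and its order are computable. For
infinite trees we may take the domain to be $\om$. Our examples are mostly infinite c.e.\ subsets
of $\om^{<\om}$ closed under initial segments. Numbering the strings of such a set in order of
enumeration turns it into a computable tree with computable height function and successor
relation. This does not change the degrees of its self-embeddings, and we do it without further
comment. The one substantial result we quote is the following.

\begin{lem}[Kruskal \cite{kru:60}]
\label{kruskal}
For any finite trees $F_0,F_1,\dots$ there are $i<j$ such that $F_i$ embeds into $F_j$.
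\end{lem}

It follows that all but finitely many of the $F_i$ embed into infinitely many $F_j$. Otherwise, a
subsequence of the exceptional terms would contradict the lemma.

The subject began with linear orders. Dushnik and Miller \cite{dus:40} found nontrivial
self-embeddings of all countably infinite linear orders, and the effective content of their
theorem was studied by Downey and Lempp \cite{dow:99} and by Downey, Jockusch and Miller
\cite{dow:06}. For trees, Ross \cite{ros:89} derived the corresponding existence theorem from
Kruskal's Lemma. The effective analysis in \cite{bin:08} distinguishes three cases.

A \textbf{path} is an infinite maximal chain, and it is \textbf{isolated} if one of its nodes lies
on no other path. An infinite tree has \textbf{type 1} if some infinite node is maximal among the
infinite nodes. If there is no such node, then the infinite nodes are exactly the nodes that lie
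on paths. The tree then has \textbf{type 2} if some path is isolated, and \textbf{type 3} if none
is.

\begin{thm}[Binns, Kjos-Hanssen, Lerman, Schmerl and Solomon \cite{bin:08}]
\label{main}
Let $\mathbf d_1=\mathbf d_2=0'$ and $\mathbf d_3=0''$, and let $i\in\{1,2,3\}$.
\begin{enumerate}
\item[(a)] Each computable tree of type $i$ has a $\mathbf d_i$-computable nontrivial
self-embedding.
\item[(b)] For some computable tree of type $i$, all nontrivial self-embeddings compute
$\mathbf d_i$. This tree has a computable successor relation, and it is binary branching if
$i\neq1$.
\item[(c)] If $i\neq3$, there is a computable tree of type $i$ none of whose computable copies has
a computable nontrivial self-embedding. There is a computable tree of type 3 such that
$0''\leq_T0'\oplus f$ for every nontrivial self-embedding $f$ of every computable copy.
\end{enumerate}
\end{thm}

Section~\ref{sec:upper} proves (a) by the method of \cite{bin:08}, with the first two types merged.
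The simplification is in (b) and (c), which are proved for the three types in
Sections~\ref{sec:type1}, \ref{sec:type2} and~\ref{sec:type3}. The two long arguments of
\cite{bin:08} are replaced as follows.

The first is the coding of $0''$. In \cite{bin:08} it takes fifteen lemmas, which synchronize a
family of $\liminf$ approximations and then locate the levels at which the resulting tree splits.
We keep the idea of coding by sparse splitting levels (compare Binns \cite{bin:06}), but we choose
the levels first. They form a $\Pi^0_2$ set $S$, and one formula defines a c.e.\ tree whose paths
are exactly the subsets of $S$.

The second is part (c) for type 1, proved in \cite{bin:08} by infinite injury on a tree of
strategies. We keep its basic device, a small subtree that can grow in either of two incompatible
ways. However, we use $0'$ to assign the components of the tree to the requirements before the
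tree is built. The components can then be built independently of one another, and each requirement
is met by counting nodes.

Other borrowed ideas are credited where they occur. Section~\ref{sec:cac} treats chains and
antichains. We do not address the question, left open in \cite{bin:08}, whether a single
isomorphism type can achieve (b) in all its computable copies.

For notation and basic computability theory see Soare \cite{soa:book}. We write $K$ for the
halting set, $W_e$ for the $e$th c.e.\ set, $f^n$ for the $n$th iterate of $f$, and $X\rest n$ for
the first $n$ bits of $X$.

\section{Nontrivial self-embeddings}
\label{sec:upper}

The two lemmas of this section give Theorem~\ref{main}(a). Note that $0'$ can list all members of
a c.e.\ set that is known to be finite. In particular, it finds the predecessors and the height of
any node of a computable tree.

\begin{lem}
A computable tree $T$ of type 1 or 2 has a $0'$-computable nontrivial self-embedding.
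\end{lem}

\begin{proof}
We first find disjoint finite sets $F_0,F_1,\ldots\subseteq T$ with least nodes $x_0,x_1,\dots$.

\emph{Case 1: some node has infinitely many successors, of which at most one is infinite.} This
covers type 1. Using $0'$, list the successors of this node other than the infinite one as
$x_0,x_1,\dots$, and let $F_i=T(x_i)$. Nodes from different sets $F_i$ are incomparable.

\emph{Case 2: otherwise.} Now $T$ has type 2. Let $x_0\prec x_1\prec\cdots$ be consecutive nodes of
a path that is the only path through $x_0$. These are the only infinite nodes in $T(x_0)$. Since
Case 1 fails, each $x_i$ has finitely many successors, so $F_i=T(x_i)\setminus T(x_{i+1})$ is
finite. Moreover, $x_{i+1}$ is the only successor $y$ of $x_i$ for which $T(x_i)\setminus T(y)$ is
finite. This condition is $\Sigma^0_2$, so $0'$ computes the sequence of the $x_i$. For $i<j$, the
node $x_i$ lies below all of $F_j$, and the rest of $F_i$ is incomparable with all of $F_j$.

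By Kruskal's Lemma, after dropping finitely many initial terms we may assume that each $F_i$
embeds into infinitely many $F_j$. In both cases $0'$ lists each $F_i$ and decides membership in
$F=\bigcup_iF_i$. Also, a node outside $F$ is either below all of $F$ or incomparable with all of
$F$.

Search with $0'$ for $0<h(0)<h(1)<\cdots$ and embeddings $F_i\to F_{h(i)}$. We may take these to
send $x_i$ to $x_{h(i)}$, since moving the image of the root down to the root leaves an embedding.
By the descriptions of the order just given, these maps and the identity outside $F$ together form
a self-embedding. Its range misses $F_0$.
\end{proof}

\begin{lem}
A computable tree $T$ of type 3 has a $0''$-computable nontrivial self-embedding.
\end{lem}

\begin{proof}
Every infinite node $y$ lies on two paths, so there are two incomparable infinite nodes above it,
and $0''$ can find them. Keep one, split the other in the same way, and continue. This gives
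pairwise incomparable infinite nodes $c_0(y),c_1(y),\dots$ strictly above $y$. Put
$f(\lambda)=c_0(\lambda)$, and put $f(n)=c_n(f(m))$ when the node $n\in\om$ is a successor of $m$.
Then $f\leq_T0''$ preserves $\prec$ and sends distinct successors of a node to incomparable nodes.
Hence it is an embedding, and its range misses $\lambda$.
\end{proof}

\section{Type 1 trees}
\label{sec:type1}

We begin with the sparse sets used here and in Section~\ref{sec:type3}. Their construction is a
classical one from the theory of retraceable sets; compare Jockusch and McLaughlin \cite{joc:69}.

\begin{lem}
\label{sparse}
For $i=1,2$ there is an infinite $\Pi^0_i$ set $S_i=\{s_0<s_1<\cdots\}$ such that every function
$g$ with $g(n)\geq s_n$ for all $n$ computes $0^{(i)}$.
\end{lem}

\begin{proof}
If $e\in K$, let $m_1(e)=1+\min\{t\mid e\in K_t\}$. If $W_e$ is finite, let
$m_2(e)=1+\min\{t\mid W_{e,t}=W_e\}$. Let all other values of $m_1$ and $m_2$ be $0$. The graph of
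$m_i$ is $\Pi^0_i$, and hence so is
\[
S_i=\Bigl\{\,\prod_{e\leq n}p_e^{\,m_i(e)+1}\Bigm| n\in\om\Bigr\},
\]
where $p_e$ is the $e$th prime. We have $s_n>m_i(n)$, so it suffices to consider $g\geq m_i$.

If $g\geq m_1$, then $e\in K\Leftrightarrow e\in K_{g(e)}$. Suppose $g\geq m_2$. Given $n$, find an
index $e$ such that $W_e=\{0\}$ if $n\in K$ and $W_e=\emptyset$ otherwise. Then
$n\in K\Leftrightarrow0\in W_{e,g(e)}$, so $g$ computes $0'$. For arbitrary $e$, the set $W_e$ is
finite if and only if $W_e=W_{e,g(e)}$, which $0'$ can decide. So $g$ computes
$\{e\mid W_e\text{ is finite}\}$, a set of degree $0''$.
\end{proof}

The next tree is a closed form of the descending staircases of \cite{bin:08}.

\begin{thm}
For some computable tree of type 1, every self-embedding other than the identity computes $0'$.
\end{thm}

\begin{proof}
Let $\mu(n)$ be the least element of $S_1$ greater than $n$, and let $\ell(n)=\mu(n)^2-n$. Let $T$
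consist of the empty string and the chains $C_n=\{\langle n\rangle0^j\mid j<\ell(n)\}$. The relation
$\mu(n)\geq t$ is c.e., so $T$ is c.e. Its only infinite node is the root, so it has type 1.

Let $m<n$. If $S_1$ misses the interval $(m,n]$, then $\mu(m)=\mu(n)$, so $\ell(m)>\ell(n)$. If
$S_1$ meets it, then $\ell(m)\leq\mu(m)^2\leq(\mu(n)-1)^2<\ell(n)$. In particular, $\ell$ is
injective.

A self-embedding $f$ fixes the root and maps each $C_n$ into some $C_{h(n)}$. Here $h\leq_Tf$ is
injective and $\ell(h(n))\geq\ell(n)$. If $f$ is not the identity, then $h$ moves some $n$, and
$\ell$ increases strictly along $n,h(n),h^2(n),\dots$. From this sequence $f$ computes a
subsequence $n_0<n_1<\cdots$. By the previous paragraph $S_1$ meets every $(n_j,n_{j+1}]$. Thus
$n_{j+1}\geq s_j$ for all $j$, and Lemma~\ref{sparse} applies.
\end{proof}

We turn to the result up to isomorphism.

\begin{thm}
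\label{iso1}
There is a computable tree $T$, whose only infinite node is the root, such that every computable
self-embedding of a computable copy of $T$ fixes all successors of the root. In particular, $T$
has type 1 and all these self-embeddings are surjective.
\end{thm}

The last assertion holds because an injection of a finite set $T(x)$ into itself is onto. We first
describe the shape of $T$.

A \textbf{bud} is a single node, a \textbf{rod} is a chain of three nodes, and a \textbf{fan} is a
node with at least two successors, all of them leaves. Two new nodes placed above a bud can turn it
into either a rod or a fan.

The successors of the root of $T$, called \textbf{hubs}, will be nodes $r_w$ for $w\geq3$. The
\textbf{twigs} at a hub are the trees $T(y)$ with $y$ a successor of that hub. There will be
finitely many twigs at $r_w$: a rod, a fan with $w$ nodes, and possibly further buds, rods and fans
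with three nodes. We call $w$ the \textbf{label} of $r_w$. In any tree of this shape:
\begin{itemize}
\item $x$ is a hub if and only if it is the second node of a chain of five nodes;
\item a hub $x$ has label at least $w$ if and only if $|T(y)|\geq w$ for some $y\succ x$;
\item $u$ lies in a rod if and only if some $y\preceq u$ is the third node of a chain of five
nodes;
\item $u$ lies in a fan if and only if some $y\preceq u$ has at least two nodes strictly below it
and two incomparable nodes above it.
\end{itemize}
These conditions are existential formulas, so self-embeddings preserve them. Thus a self-embedding
sends hubs to hubs without lowering labels, rods into rods, and fans into fans.

List effectively all triples $(\preceq_e,f_e,x_e)$, where $\preceq_e$ is a relation on $\om$ given
by a partial computable characteristic function, $f_e$ is a partial computable function and
$x_e\in\om$. We read an existential formula in $\preceq_e$ by asking for witnesses on which the
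relevant computations halt with the right values. This is a $\Sigma^0_1$ condition for every $e$.
Say that $(e,n)$ \textbf{shows} $w$ if $f_e^n(x_e)$ is defined and satisfies the formula for
``label at least $w$'' but not the one for ``label at least $w+1$''. This relation is computable
in $0'$.

\medskip\noindent\emph{Assigning the labels.}
For $w=3,4,\dots$ in turn, give $w$ to the least $e\leq w$, if there is one, such that $e$ has
received fewer than two labels so far and $(e,n)$ shows $w$ for some $n\leq w$. If $w$ is the first
label that $e$ receives, put $p(w)=(e,n)$ for the least such $n$. For all other $w$, put $p(w)=*$.
Then $p\leq_T0'$, and the Limit Lemma provides a computable approximation $p_s(w)$.

This is the usual way of building a bi-immune set. The use of $0'$ against sequences of numbers
approximable from below also appears in work of Khoussainov, Nies and Shore \cite{kho:97} on
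limitwise monotonic functions.

\medskip\noindent\emph{Building the twigs at $r_w$.}
Start with a rod and a fan with $w$ nodes. At stage $0$, and at each stage $s$ at which $p_s(w)$
changes, abandon any search in progress for $w$ and turn the bud at $r_w$, if there is one, into a
rod. If $p_s(w)=*$, do nothing more.

If $p_s(w)=(e,n)$, let $b$ and $c$ be the numbers of nodes now lying in rods and in fans at $r_w$,
respectively. Add a new bud. Then search, one step per stage and reading all formulas in
$\preceq_e$, for a number $k$ and one of the following:
\begin{enumerate}
\item[(i)] $b+1$ nodes strictly above $f_e^n(x_e)$ whose images under $f_e^k$ lie in rods;
\item[(ii)] $c+1$ nodes strictly above $f_e^n(x_e)$ whose images under $f_e^k$ lie in fans.
\end{enumerate}
Stop at the first success. In case (i) turn the bud into a fan, and in case (ii) turn it into a
rod.

\begin{proof}[Proof of Theorem~\ref{iso1}]
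Since $p_s(w)$ changes finitely often, $T(r_w)$ is finite, and $T$ has the promised shape. Nodes
are only added as leaves, so $T$ can be realized as a c.e.\ subtree of $\om^{<\om}$. If $p(w)=*$,
no bud remains at $r_w$.

Suppose that $\preceq_e$ is a computable copy of $T$ and that $f=f_e$ is a self-embedding of it
that moves the hub $x_e$. Let $w_n$ be the label of the hub $f^n(x_e)$, which is the only number
that $(e,n)$ shows. Distinct hubs have distinct labels and $f$ is injective, so
$w_0<w_1<\cdots$, and hence $w_n\geq n$. Smaller indices take at most $2e$ labels, so $e$ receives
two labels $w_n<w_{n'}$. Thus $p(w_n)=(e,n)$ and $p(w_{n'})=*$.

Consider the last search begun for $w_n$, with its numbers $b$ and $c$. It is never abandoned. The
hub $x=f^n(x_e)$ has label $w_n$, so the tree above it is isomorphic to $T(r_{w_n})$, and at least
$b+c+1$ nodes lie strictly above $x$. The map $f^{n'-n}$ sends all of them into rods or fans,
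because there is no bud at $r_{w_{n'}}$. By the pigeonhole principle, the search succeeds.

Suppose it succeeds by (i). Then the bud becomes a fan, so exactly $b$ of the nodes strictly above
$x$ lie outside fans. One of the $b+1$ nodes found therefore lies in a fan, although a power of $f$
sends it into a rod. This is impossible. If the search succeeds by (ii), then in the same way a
power of $f$ sends a node of a rod into a fan, which is also impossible.
\end{proof}

\section{Type 2 trees}
\label{sec:type2}

The following fact is proved in \cite{bin:08} for a particular binary branching tree. We give a
shorter argument, and use it for both remaining types.

\begin{lem}
\label{iterate}
If $f$ is a nontrivial self-embedding of a finitely branching tree, then $x\prec f^k(x)$ for some
node $x$ and some $k\geq1$.
\end{lem}

\begin{proof}
Take $y$ outside the range of $f$, and let $n=\hgt(y)$. There are finitely many nodes of height
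$n$, so one of them, $x$, satisfies $x\preceq f^i(y)$ and $x\preceq f^{i+k}(y)$ for some $i\geq0$
and $k\geq1$. Both $x$ and $f^k(x)$ lie below $f^{i+k}(y)$, so comparing heights gives
$x\preceq f^k(x)$.

Suppose $x=f^k(x)$. Then $x=f^i(z)$, where $z=f^{k(i+1)-i}(x)$ is in the range of $f$. From
$f^i(z)\preceq f^i(y)$ we get $z\preceq y$. As $\hgt(z)\geq n$, it follows that $z=y$, a
contradiction.
\end{proof}

Given a $\Delta^0_2$ set $A$ with computable approximation $A_s$, let $T_A\subseteq2^{<\om}$ be the
c.e.\ tree of all initial segments of the strings $A_s\rest s$. Since the approximation converges,
\begin{equation}
\label{almost}
\text{for each $n$, all but finitely many nodes of $T_A$ extend $A\rest n$.}
\end{equation}
So the infinite nodes are exactly the initial segments of $A$, and $T_A$ has type 2. An infinite
chain consists of infinite nodes, so any oracle that enumerates one computes $A$.

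\begin{thm}
Every nontrivial self-embedding of $T_K$ computes $0'$.
\end{thm}

\begin{proof}
By Lemma~\ref{iterate}, such a map $f$ enumerates an infinite chain
$x\prec f^k(x)\prec f^{2k}(x)\prec\cdots$.
\end{proof}

The result up to isomorphism is transferred from type 1, as it is in \cite{bin:08}.

\begin{thm}
There is a computable finitely branching tree with exactly one path, hence of type 2, such that
every computable self-embedding of each of its computable copies is surjective.
\end{thm}

\begin{proof}
In the tree $T$ built for Theorem~\ref{iso1}, replace the root by a chain
$a_3\prec a_4\prec\cdots$, making $r_w$ a successor of $a_w$. This chain is the only path. A node
is on the path if and only if there is a chain of four nodes strictly above it. It is off the path
if and only if it is incomparable with a node on the path. Both conditions are existential. So in
any computable copy the path is computable, and self-embeddings preserve both the path and its
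complement.

Let $f$ be a computable self-embedding of such a copy, whose nodes we name as in the original.
Collapsing the path to a root gives a computable copy of $T$, on which $f$ induces a computable
self-embedding. By Theorem~\ref{iso1}, $f$ fixes each $r_w$, and so maps the finite tree above
$r_w$ onto itself. Finally $f(a_w)\prec f(r_w)=r_w$, so $f(a_w)=a_w$ by comparing heights.
\end{proof}

\section{Type 3 trees}
\label{sec:type3}

One tree gives both remaining parts of Theorem~\ref{main}.

\begin{thm}
\label{double}
There is a computable binary branching tree $T$ of type 3 all of whose nontrivial self-embeddings
compute $0''$. Moreover, $0''\leq_T0'\oplus f$ for every nontrivial self-embedding $f$ of a
computable copy of $T$.
\end{thm}

Let $S=\{s_0<s_1<\cdots\}$ be the set $S_2$ of Lemma~\ref{sparse}. Since $S$ is $\Pi^0_2$, there
are uniformly c.e.\ sets $V_i$ such that $i\in S$ if and only if $V_i$ is infinite. Define
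\[
T=\bigl\{\sigma\in2^{<\om}\bigm|\ |V_i|\geq|\sigma|\text{ for every $i$ with }\sigma(i)=1\bigr\}.
\]
This set is c.e.\ and closed under initial segments. If $\sigma(i)=1$ for some $i\notin S$, then no
extension of $\sigma$ in $T$ is longer than $|V_i|$. If there is no such $i$, then
$\sigma0^n\in T$ for all $n$. Therefore
\begin{equation}
\label{infinite}
\text{$\sigma$ is an infinite node of $T$}\iff\{i\mid\sigma(i)=1\}\subseteq S.
\end{equation}
As $S$ is infinite, every infinite node lies on more than one path, so $T$ has type 3.

\begin{lem}
\label{growth}
Every nontrivial self-embedding of $T$ has a power $g$ such that, for some node $x$, we have
$\hgt(g^{n+1}(x))>s_n$ for all $n$.
\end{lem}

\begin{proof}
Lemma~\ref{iterate} gives a power $g$ and a node $x$ with $x\prec g(x)\prec g^2(x)\prec\cdots$.
These are infinite nodes, and they are initial segments of some $X\in2^\om$. Choose $i\in S$ with
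$i\geq|x|$, and let $z$ be $X\rest i$ followed by the bit $1-X(i)$. By \eqref{infinite}, $z$ is an
infinite node. Replacing $g$ by a power of itself, we may assume $|g(x)|>i$. Then $z$ and $g(x)$
are incomparable infinite nodes extending $x$.

It follows that $g^n(z)$ and $g^{n+1}(x)$ are incomparable infinite nodes extending $g^n(x)$, for
every $n$. They differ at some position $j$ with $|g^n(x)|\leq j<|g^{n+1}(x)|$. One of them has a
$1$ there, so $j\in S$ by \eqref{infinite}. Hence $S$ has at least $n+1$ elements less than
$|g^{n+1}(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{double}]
The statement of Lemma~\ref{growth} is invariant under isomorphism. By Lemma~\ref{sparse}, a
nontrivial self-embedding of any copy of $T$ therefore computes $0''$ when joined with the height
function of that copy. The height function is computable for $T$ itself, and it is $0'$-computable
for every computable copy.
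\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Chains and antichains}
\label{sec:cac}

The trees $T_A$ of Section~\ref{sec:type2} also replace the two priority constructions in the last
section of \cite{bin:08}. See Cervelle, Gaudelier and Patey \cite{cer:22} for a much fuller study
of chains and antichains in trees; we claim no priority for the observation below.

\begin{thm}[\cite{bin:08}]
Each infinite computable tree contains an infinite chain that is computable or an infinite
antichain that is $\Pi^0_1$. On the other hand, for each low set $L$ there is an infinite
computable binary branching tree in which no infinite chain or antichain is c.e.\ in $L$.
\end{thm}

\begin{proof}
The first statement is proved as in \cite{bin:08}. The leaves form a $\Pi^0_1$ antichain. If it is
finite, then some node $x$ has no leaf in $T(x)$, and we can search for a chain
$x\prec x_1\prec x_2\prec\cdots$ that also increases numerically.

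For the second, let $A\leq_TL'\equiv_T0'$ be 1-generic relative to $L$ \cite{joc:80}. This means
that for every $L$-c.e.\ set $W$ of strings, some initial segment of $A$ either lies in $W$ or has
no extension in $W$. In particular $A\not\leq_TL$, so no infinite chain in $T_A$ is c.e.\ in $L$.
Let $W\subseteq T_A$ be infinite and c.e.\ in $L$. By \eqref{almost}, every initial segment of $A$
is extended by all but finitely many members of $W$. By genericity one of these initial segments
lies in $W$, so $W$ is not an antichain.
\end{proof}

There is an $\om$-model of $\mathrm{WKL}_0$ whose sets are all computable from a single low set
\cite[Section VIII.2]{simp:book}. So we also recover the corollary of \cite{bin:08} that
$\mathrm{WKL}_0$ does not prove the existence of an infinite chain or antichain in every infinite
binary branching tree.

\end{document}
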